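\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\der}{\partial}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{{\rm Re}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\begin{titlepage}
\null\vskip 3cm
\begin{center}
\baselineskip 0.8cm
{\LARGE \bf Exact K\"ahler potential in off-shell dimensional reduction
of 5D supergravity with non-abelian gauge and matter multiplets}

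\vskip 1.5cm
Claude. Autonomous unpublished manuscript
\vskip 1.5cm

{\bf Abstract}\\[5mm]
\parbox{13cm}{\hspace{5mm}\small
We integrate out the bulk vector multiplets of five-dimensional supergravity
on $S^1/Z_2$ to all orders in the warping, the Wilson lines and the matter
fields, keeping the $N=1$ off-shell structure.
The gauge group may be non-abelian and the norm function need not be a monomial.
The 4D K\"ahler potential is the minimum of a convex functional of paths.
The minimizing path is unique and gives a positive K\"ahler metric.
If the vector scalar manifold is complete, the path exists for all boundary
data in an explicit domain, which cannot be enlarged.
We find the propagator of the heavy multiplets in closed form,
which reduces every matter coupling to quadratures.
As applications, we obtain the quartic couplings in a generic warped geometry,
the exact K\"ahler potential of a warped gauge-Higgs unification model,
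and a contribution of the $Z_2$-even multiplets that the usual procedure omits.}
\end{center}
\end{titlepage}

\section{Introduction}
Five-dimensional (5D) supergravity (SUGRA) on $S^1/Z_2$ underlies
the supersymmetric Randall-Sundrum models, heterotic M-theory~\cite{LOSW}
and supersymmetric gauge-Higgs unification.
The soft masses and the stabilization of the moduli in such models depend on
the K\"ahler potential of the four-dimensional (4D) effective theory.
Holomorphy does not determine this function.
It has to be computed by integrating out the Kaluza-Klein (K.K.) modes.

A method that does so without losing the $N=1$ off-shell structure was proposed
by Paccetti Correia, Schmidt and Tavartkiladze~\cite{PST}, and was put in
a background-independent form by Abe and Sakamura~\cite{AS}.
Its last step is to integrate out the $Z_2$-odd vector multiplets.
This is elementary if there is only one of them.
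For several abelian multiplets, Ref.~\cite{AS} arrives at a system of
implicit equations, and does not decide whether it has a solution,
whether the solution is unique, or whether the resulting kinetic terms are positive.

Later works solved this step in special situations.
The K\"ahler potential is known through quartic order in the matter fields
for flat spacetime~\cite{AS08}, and for warped spacetime if the moduli are
aligned with the gauging so that the geometry is that of Randall and
Sundrum~\cite{AOSY}.
Without the alignment, the explicit results collected in Ref.~\cite{SY}
need a monomial norm function, and for generic charges they stop at
quadratic order.
The heterotic case is discussed in Ref.~\cite{PS}.
In all of these results the $Z_2$-odd multiplets are abelian.
For non-abelian ones, whose zero modes are the Higgs multiplets of
gauge-Higgs unification, the 4D analyses of Refs.~\cite{Choi,HMZ}
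use the K\"ahler potential at quadratic order in flat spacetime.

In this paper we carry out this step for any compact gauge group and
any number of charged hypermultiplets, with no alignment condition and
no expansion in the fields.
The action for the heavy multiplets is not convex as it stands,
but it is equivalent to a convex one.
This allows us to prove uniqueness, existence and positivity,
and to compute the K\"ahler potential explicitly.
We also find that one rule of Ref.~\cite{AS} must be corrected:
the $Z_2$-even vector multiplets cannot be taken constant along
the fifth dimension when the bulk matter is charged under them.

Some of the tools come from other contexts.
The use of a convex functional on paths in a symmetric space goes back to
Donaldson's treatment of the Nahm equations~\cite{Don}.
The K\"ahler structure of a complexified group is obtained from a path space
in a similar way~\cite{Bie}, as a K\"ahler quotient~\cite{HKLR}.
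In those problems the functional is quadratic in the velocity.
Here it is the logarithm of a cubic polynomial defined only on a cone,
and it is coupled to the hypermultiplets.
To handle it we borrow an averaging formula from the theory of matrix
inequalities~\cite{BP}.

The rest of the paper proceeds as follows.
Sect.~\ref{setup} gives the action and our assumptions.
Sect.~\ref{main} states and proves the main result.
Sect.~\ref{explicit} turns it into explicit formulae, which are applied to
three classes of models in Sect.~\ref{examples}.
Sect.~\ref{summary} summarizes the results and their limits.
Two parts of the proof are placed in Appendices~\ref{interp} and \ref{bounds}.

\section{$N=1$ off-shell description} \label{setup}
\subsection{Bulk action}
We work on $0\leq y\leq\pi R$ and set the 5D Planck mass to one.
The gauge group is $G=G_{\rm s}\times\mathbb{R}^r$,
where $G_{\rm s}$ is compact, connected and semisimple, and may be trivial.
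The abelian factors are written as exponentials; their periodicity plays no role.
We denote by $\fm$ the real vector space of hermitian elements of
the complexified Lie algebra, with an invariant norm $|\cdot|$.
The 5D vector multiplets consist of $N=1$ vector superfields $V\in\fm$ and
chiral superfields $\Sigma\in\fm^{\bC}$.
The norm function $\cN$ is a $G$-invariant cubic polynomial on $\fm$.

For one compensator hypermultiplet ($n_{\rm C}=1$), the Lagrangian
is~\cite{PST,AS,Sak}
\begin{align}
 \cL =& -3\int d^4\theta\;\cN^{1/3}(\cV)\left\{
 \Phi_{\rm e}^\dagger\eta\,\rho(e^{-V})\Phi_{\rm e}
 +\Phi_{\rm o}^\dagger\eta\,\rho(e^{V})^t\Phi_{\rm o}\right\}^{2/3} \nonumber\\
 &-2\left[\int d^2\theta\;\Phi_{\rm o}^t\eta
 \left(\der_y-\rho(\Sigma)\right)\Phi_{\rm e}+\hc\right]
 +\cL_{\cal W}+\cL_{\rm brane}, \label{L5}\\
 \cV \equiv&\; e^V\der_ye^{-V}+\Sigma+e^V\Sigma^\dagger e^{-V}. \nonumber
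\end{align}
Here $\Phi_{\rm e}$ and $\Phi_{\rm o}$ are the $Z_2$-even and $Z_2$-odd halves of
the hypermultiplets, $\rho$ is the representation of $G^{\bC}$ on
$\Phi_{\rm e}$, and $\eta={\rm diag}(1,-1,\cdots,-1)$.
We write $\ip{Z}{Z'}\equiv Z^\dagger\eta Z'$.
The part $\cL_{\cal W}$ contains the 4D field strengths and the Chern-Simons term.
The orbifold conditions leave subgroups $H_0$ and $H_\pi$ unbroken at
the two boundaries.
The boundary values $V_0$ and $V_\pi$ of $V$ lie in the corresponding subspaces
$\fh_0,\fh_\pi\subset\fm$.

We define
\be
 \cF(X)\equiv-\ln\cN(X),\qquad p(X)\equiv-\cF'(X),\qquad M(X)\equiv\cF''(X),
\ee
so that $p(X)\cdot X=3$.
The matrix $M/2$ is the usual kinetic matrix $a_{IJ}$ of the 5D vector multiplets.
We make two assumptions.
\begin{description}
\item[(A)] There is an open, convex, $G$-invariant cone $\cC\subset\fm$ on which
$\cN>0$ and $M$ is positive definite.
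\item[(B)] For $X\in\fm$, $\rho(X)$ is self-adjoint for $\ip{\cdot}{\cdot}$.
There is a vector $e\neq0$ with $\ip{e}{e}\geq0$ such that
$\rho(X)e=\kappa(X)e$ with real $\kappa(X)$.
\end{description}
The cone $\cC$ is the range of the 5D vector scalars,
for example the K\"ahler cone of a Calabi-Yau 3-fold.
For $n_{\rm C}=1$, (B) holds with $e=(1,0,\cdots,0)$ whenever the matter fields
are in a unitary representation that does not mix with the compensator.
For the existence statement alone we also need the following.
\begin{description}
\item[(C)] $\cN$ vanishes on the boundary of $\cC$.
\end{description}
This says that the hypersurface $\cN=1$ in $\cC$ is closed.
By Theorem~2.5 of Ref.~\cite{CNS}, that is equivalent to the completeness of
the vector scalar manifold.

\subsection{Extraction of 4D modes}
Define the chiral Wilson line by $\der_yU(y)=\Sigma U(y)$ and $U(0)=1$, and put
\be
 h(y)\equiv U(y)^\dagger e^{-V}U(y),\qquad
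 \Phi_{\rm e}=\rho(U(y))\,\phi^{3/2}Z,\qquad Z=(1,Q).
\ee
Then $h^{-1}\der_yh=U(y)^{-1}\cV U(y)$, and $\Sigma$ disappears from the
first two terms of (\ref{L5}).
We treat the hypermultiplets by the prescription of Ref.~\cite{AS}:
$\Phi_{\rm o}$ is dropped from the $d^4\theta$-integral.
It becomes a Lagrange multiplier that makes the compensator $\phi$ and
the matter multiplets $Q$ independent of $y$.
The part $\cL_{\cal W}$ has extra spinor derivatives,
and does not affect the K\"ahler potential at two-derivative order.

The 4D Lagrangian therefore contains $-3\int d^4\theta\,|\phi|^2e^{-K/3}$,
where $e^{-K/3}$ is the stationary value of
\be
 S[h]=\int_0^{\pi R}dy\;\cN^{1/3}(h^{-1}\der_yh)\,f(h)^{w/3},\qquad
 f(h)\equiv\ip{Z}{\rho(h)Z}, \label{S}
\ee
with $w=2$. The end points are
\be
 h_0=e^{-V_0},\qquad h_1=U^\dagger e^{-V_\pi}U,\qquad U\equiv U(\pi R).
 \label{ends}
\ee
We keep $V_0$ and $V_\pi$ fixed until Sect.~\ref{even}.
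Since (\ref{S}) has no derivatives along the 4D superspace,
we may solve for $h$ with ordinary numbers and then substitute superfields
into the solution, which will be shown to be analytic.

The reduced actions of Ref.~\cite{AS} are all of the form (\ref{S}).
For abelian $Z_2$-odd multiplets, $U=e^{\pi T/2}$, $\ln h_1=\pi\Re\,T$ and
$\rho(X)=-{\rm diag}(3k\cdot X,\,2m_a\cdot X)$.
For the universal hypermultiplet ($n_{\rm C}=2$), $w=1$ and
$\rho(X)=2\beta\cdot X+2(\alpha\cdot X)(\sigma_3+i\sigma_2)$.
In this case (B) holds with the null vector $e=(1,-1)$.
If the gauging mixes even and odd matter components,
as in Sect.~4.2 of Ref.~\cite{AS}, we let $Q$ include both and
set the odd ones to zero at the end.
From now on $w$ is any positive number.

\section{Integrating out the vector multiplets} \label{main}
\subsection{An equivalent functional}
For a path $h(t)$, $0\leq t\leq1$, write $h=g^\dagger g$ with $g\in G^{\bC}$,
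and define
\be
 X\equiv\dot gg^{-1}+\hc\in\fm,\qquad Z_t\equiv\rho(g(t))Z,\qquad
 \cH(h)\equiv-w\ln f(h)=-w\ln\ip{Z_t}{Z_t}.
\ee
We have $h^{-1}\dot h=g^{-1}Xg$.
A different choice of $g$ only rotates $X$ by an element of $G$.
Unless stated otherwise, we choose $g(0)=h_0^{1/2}$ and $\dot g=\frac12Xg$.
We call a smooth path {\it admissible} if $X\in\cC$ and $f(h)>0$ for all $t$.
Our basic object is
\be
 I[h]\equiv\int_0^1dt\;\{\cF(X)+\cH(h)\}. \label{I}
\ee
Under $h\to g^\dagger e^\xi g$ with small $\xi(t)\in\fm$,
we find $\delta X=\dot\xi$ and $\delta\cH=\mu\cdot\xi$.
The equations of motion of $I$ are thus
\be
 \dot p=-\mu,\qquad
 \mu\cdot\xi\equiv-w\frac{\ip{Z_t}{\rho(\xi)Z_t}}{\ip{Z_t}{Z_t}},
 \label{eom}
\ee
or equivalently $M\dot X=\mu$.
From $p\cdot X=3$ we get $\dot\cF=-p\cdot\dot X=\dot p\cdot X=-\dot\cH$.
Hence $\cF+\cH$ is constant on every solution.

The integrand of (\ref{S}) is $e^{-(\cF+\cH)/3}$, and $S$ is invariant under
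reparametrizations.
Any admissible path can therefore be parametrized by $t\in[0,1]$ so that
$\cF+\cH$ is constant.
In this parametrization $S=e^{-I/3}$ and $\delta S=-\frac13S\,\delta I$.
So $S$ and $I$ have the same stationary paths, and $K=I$ on them.
For abelian groups, (\ref{eom}) is the equation that Sect.~3.3 of Ref.~\cite{AS}
obtains by setting an undetermined function to zero.

To state the result, we introduce
\be
 \tau\equiv\ln\left(h_0^{-1/2}h_1h_0^{-1/2}\right),\qquad
 \gamma_Z(v)\equiv w\,\frac{|\ip{Z}{v}|^2-\ip{Z}{Z}\ip{v}{v}}{\ip{Z}{Z}^2}.
\ee
The form $\gamma_Z$ is the metric of the even hyperscalars.
For $\ip{Z}{Z}>0$ it is non-negative and vanishes only for $v\propto Z$,
because $\eta$ has a single positive eigenvalue.

\begin{description}
\item[Main result:] {\it Assume (A) and (B).
\begin{enumerate}
\item[(i)] Admissible paths exist if and only if $(h_0,h_1,Z)$ lies in
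\be
 \cD\equiv\{\tau\in\cC,\;\;f(h_0)>0,\;\;f(h_1)>0\}.
\ee
\item[(ii)] There is at most one admissible solution of (\ref{eom}) with given
end points. If it exists, then
\be
 K=\min_{h\;{\rm admissible}}I[h]=\cF(X(0))+\cH(h_0). \label{K}
\ee
The data for which it exists form an open set,
on which the solution and $K$ are real analytic.
\item[(iii)] If (C) also holds, the solution exists for all data in $\cD$.
\item[(iv)] Wherever the solution exists, the K\"ahler metric of the chiral
multiplets $(U,Q)$ is positive definite. It is given by
\be
 ds^2=\min_\zeta\int_0^1dt\left\{M(\sigma,\sigma^\dagger)
 +\gamma_{Z_t}\big(\rho(g)\delta Z+\rho(\zeta)Z_t\big)\right\},
 \label{metric}
\ee
where $\sigma\equiv\dot\zeta+\frac12[\zeta,X]$, and $\zeta(t)\in\fm^{\bC}$ obeys
$\zeta(0)=0$ and $\zeta(1)=g(1)U^{-1}\delta U\,g(1)^{-1}$.
\end{enumerate}}
\end{description}
We prove these statements in the next three subsections.

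\subsection{Convexity and uniqueness} \label{convex}
The curves $s\mapsto g^\dagger e^{s\xi}g$ are the geodesics of the symmetric
space $e^{\fm}\cong G\backslash G^{\bC}$.
Any two points are joined by exactly one of them.

We first show that the region $f>0$ is geodesically convex.
Put $\rho'\equiv\rho-\kappa$ and
$\tilde f(s)\equiv e^{-s\kappa(\xi)}f(g^\dagger e^{s\xi}g)$. Then
\be
 \frac{d^2\tilde f}{ds^2}=\ip{v}{v},\qquad
 v\equiv\rho'(\xi)\,e^{s\rho'(\xi)/2}\rho(g)Z.
\ee
By (B), $\rho'(\xi)$ is self-adjoint and annihilates $e$, so $\ip{e}{v}=0$.
A vector orthogonal to a timelike or null vector has $\ip{v}{v}\leq0$.
Thus $\tilde f$ is concave, and it is positive between any two points
at which it is positive.
Moreover $\cH$ is convex along geodesics, since
\be
 \left.\frac{d^2}{ds^2}\cH(g^\dagger e^{s\xi}g)\right|_{s=0}
 =\gamma_{\rho(g)Z}\big(\rho(\xi)\rho(g)Z\big)\geq0. \label{Hconv}
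\ee

Next take two admissible paths $g^\dagger g$ and $g^\dagger e^{\xi}g$,
and join them at each $t$ by
\be
 h^{(s)}(t)=g(t)^\dagger e^{s\xi(t)}g(t),\qquad 0\leq s\leq1.
\ee
Let $X_s$ be the velocity of $h^{(s)}$.
In Appendix~\ref{interp} we show that $X_s$ is an average of $G$-rotations of
$X_0$ and $X_1$, with total weights $1-s$ and $s$.
For an abelian group this is simply $X_s=(1-s)X_0+sX_1$.
By (A), it follows that $X_s\in\cC$ and
$\cF(X_s)\leq(1-s)\cF(X_0)+s\cF(X_1)$.
Hence $h^{(s)}$ is admissible, and
\be
 I[h^{(s)}]\leq(1-s)I[h^{(0)}]+sI[h^{(1)}]. \label{Iconv}
\ee
The second derivative of $I[h^{(s)}]$ at $s=0$ follows from (\ref{Hconv})
and (\ref{second}):
\be
 L(\xi,\xi)=\int_0^1dt\left\{M(\dot\xi,\dot\xi)
 +\frac14M\big(i[\xi,X],i[\xi,X]\big)
 +\gamma_{Z_t}\big(\rho(\xi)Z_t\big)\right\}. \label{L}
\ee
This is strictly positive if $\xi(0)=0$ and $\xi\not\equiv0$.

Now let the two paths have the same end points, and let $h^{(0)}$ be a solution.
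The derivative of (\ref{Iconv}) at $s=0$ gives $0\leq I[h^{(1)}]-I[h^{(0)}]$,
so $h^{(0)}$ is an absolute minimum.
If $h^{(1)}$ is also a solution, it is a minimum too, and (\ref{Iconv}) forces
$I[h^{(s)}]$ to be constant.
Then $L(\xi,\xi)=0$ and the two paths coincide.
The second equality in (\ref{K}) holds because $\cF+\cH$ is constant.

We can also prove (i) here.
For data in $\cD$, the geodesic $h_0^{1/2}e^{t\tau}h_0^{1/2}$ has $X=\tau$ and
stays in the region $f>0$, so it is admissible.
Conversely, the existence of an admissible path implies $\tau\in\cC$,
as shown at the end of Appendix~\ref{interp}.

\subsection{Existence} \label{exist}
We replace $\cH$ by $\lambda\cH$ with $0\leq\lambda\leq1$.
The results above are unaffected. The equations become
\be
 \dot g=\tfrac12Xg,\qquad M(X)\dot X=\lambda\mu. \label{ode}
\ee
For fixed $(h_0,Z,\lambda)$ they define an analytic map $X(0)\mapsto h(1)$
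near any admissible solution.
The derivative of this map is invertible.
Indeed, an element of its kernel gives a solution $\xi$ of the linearized
equations with $\xi(0)=\xi(1)=0$.
Such a solution has $L(\xi,\xi)=0$, so $\xi\equiv0$ and
$\delta X(0)=\dot\xi(0)=0$.
By the implicit function theorem, every solution extends analytically to
nearby values of $(h_0,h_1,Z,\lambda)$.
This completes the proof of (ii).

Fix data in $\cD$, and consider the set of $\lambda$ for which an admissible
solution exists.
It contains $\lambda=0$, where the geodesic is a solution,
and we have just seen that it is open in $[0,1]$.
Appendix~\ref{bounds} shows that under (C) all these solutions stay in a fixed
compact subset of the region $\{f>0,\,X\in\cC\}$ in the space of $(g,X)$.
For a convergent sequence of values of $\lambda$, a subsequence of the initial
velocities therefore converges, and the limit gives an admissible solution with
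the same end points.
So the set is also closed, and it contains $\lambda=1$. This proves (iii).

\subsection{K\"ahler metric} \label{Kmetric}
Let $(U(z),Q(z))$ be a holomorphic curve through the given point.
Choose a family $g_z(t)$, holomorphic in $z$, such that $g_{z=0}=g$,
$g_z(0)=g(0)$ and $g_z(1)=g(1)U^{-1}U(z)$.
The path $g_z^\dagger g_z$ then has the correct end points.
For $\xi(t)\in\fm$ vanishing at both ends, let $\Psi(z,\xi)$ be the value of
$I$ on $g_z^\dagger e^\xi g_z$.
At the origin $\Psi_\xi=0$ and $\Psi_{\xi\xi}=L$.
Since $K(z)=\min_\xi\Psi(z,\xi)$, we have
\be
 K_{z\bar z}=\Psi_{z\bar z}-\Psi_{z\xi}L^{-1}\Psi_{\xi\bar z}. \label{schur}
\ee

To first order in $z$, every other holomorphic family with these end points is
$e^{z\chi}g_z$, where $\chi(t)\in\fm^{\bC}$ vanishes at both ends.
It corresponds to $\xi=z\chi+\bar z\chi^\dagger+\cO(|z|^2)$.
The last term does not contribute at second order because $\Psi_\xi=0$.
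Along this family,
\be
 \der_z\der_{\bar z}I=\Psi_{z\bar z}+\Psi_{z\xi}\chi^\dagger
 +\Psi_{\bar z\xi}\chi+L(\chi,\chi^\dagger).
\ee
The minimum of this expression over $\chi$ is attained, and equals (\ref{schur}).

On the other hand, $\der_z\der_{\bar z}I$ can be computed directly for any
holomorphic family.
Both $\dot g_zg_z^{-1}$ and $\rho(g_z)Z(z)$ are holomorphic in $z$.
With $\zeta\equiv(\der_zg_z)g_z^{-1}$, their derivatives are $\sigma$ and
$\rho(g)\delta Z+\rho(\zeta)Z_t$.
Hence $\der_z\der_{\bar z}I$ is the integral in (\ref{metric}),
and (\ref{metric}) follows.
If the minimum vanishes, then $\sigma\equiv0$.
With $\zeta(0)=0$ this gives $\zeta\equiv0$, so $\delta U=0$.
The second term then gives $\delta Z\propto Z$, that is, $\delta Q=0$.
This proves (iv).

\subsection{Treatment of the $Z_2$-even multiplets} \label{even}
If there are no $Z_2$-even vector multiplets, $V_0=V_\pi=0$ and the reduction
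is complete.
Otherwise let $H_0=H_\pi=H$, with $\fh\equiv\fh_0=\fh_\pi$,
and take $V_0$ as the 4D gauge multiplet.
The multiplet $V_\pi$ absorbs part of $U$ and has a mass of the K.K. scale,
so $K$ must still be made stationary with respect to it.
This lets the end point $h_1$ move on the submanifold $U^\dagger e^{\fh}U$.

That submanifold contains the geodesic between any two of its points,
and the positivity of $L$ needed only $\xi(0)=0$.
The proofs of (ii) and (iv) therefore apply with this free end point.
There is at most one stationary $V_\pi$, it is the absolute minimum,
and it depends analytically on the other fields.
In (\ref{metric}), $\delta U\,U^{-1}$ is now specified only modulo $\fh^{\bC}$,
so the metric is positive for $Q$ and for the class of $U$ in
$H^{\bC}\backslash G^{\bC}$.
For this last, finite-dimensional minimization we claim existence only
near a known solution, such as those in Sects.~\ref{GHU} and \ref{exchange}.

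Unlike Ref.~\cite{AS}, we have not required the even components of $V$ to be
independent of $y$. Sect.~\ref{exchange} shows that the difference is physical.

\section{Explicit form of the K\"ahler potential} \label{explicit}
In this section we take $n_{\rm C}=1$, $e=(1,0,\cdots,0)$,
$\kappa(X)=-3k\cdot X$, and assume (C).
We set $V_0=0$; it is restored by gauge invariance. Then
\be
 \cH=6k\cdot\ln h-2\ln(1-q),\qquad q\equiv Q^\dagger\rho'(h)Q,
\ee
where $k$ has components only along the abelian factors.

\subsection{Matter-independent part}
Let $Q=0$, and let $\fa\subset\fm$ be a Cartan subspace containing $\tau$.
Statement (iii), applied to the abelian group generated by $\fa$,
gives a solution with $X(t)\in\fa$.
For $X\in\fa$, both $p(X)$ and $k$ vanish on the root directions,
so this is also the solution of the full problem.
Eq.(\ref{eom}) is $\dot p=-6k$.
This linear flow is familiar from BPS domain walls~\cite{LOSW,AS}.
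Let $X(p)$ be the inverse of $p(X)$, which exists because $\cF$ is strictly convex.
Then
\be
 h(t)=e^{x(t)},\qquad x(t)=\int_0^tdt'\,X(p_{\rm in}-6kt'),\qquad
 K^{(0)}=-\ln\cN(X(p_{\rm in})), \label{K0}
\ee
where the constant $p_{\rm in}$ is uniquely fixed by $x(1)=\tau$.
Thus $K^{(0)}$ depends on the Wilson line only through the conjugacy class of
$\tau$. For $k=0$ it is $-\ln\cN(\tau)$.

\subsection{Matter couplings}
We expand around (\ref{K0}) by writing $h=e^{x/2}e^\xi e^{x/2}$.
The quadratic form $L_0$ at $Q=0$ is given by the first two terms of (\ref{L}).
Its inverse $D(t,t')$, with $\xi(0)=\xi(1)=0$, is the propagator of the heavy
multiplets at zero 4D momentum.
By invariance under the maximal torus, it is block diagonal on $\fa$ and on
the real root planes $\fm_\alpha$.

On $\fa$ the operator is $-\der_tM\der_t$. For $t\leq t'$ its inverse is
\be
 D_\fa(t,t')=B(t)B(1)^{-1}\{B(1)-B(t')\},\qquad
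 B(t)\equiv\int_0^tdt'\,M^{-1}(X(t'))\big|_\fa . \label{Da}
\ee

On $\fm_\alpha$, $M$ is a positive number $M_\alpha(t)$.
Identify $p$ with an element of $\fa$ by the invariant inner product.
Differentiating the covariance of $p(X)$ gives $M[i\xi,X]=-[i\xi,p]$, and hence
\be
 M_\alpha(t)\,\alpha(X(t))=-\alpha(p(t))\equiv c_\alpha .
\ee
The number $c_\alpha$ is {\it constant}, because $\alpha(k)=0$.
In the variable $b_\alpha(t)\equiv\int_0^tdt'/M_\alpha$, the quadratic form
becomes $\int db_\alpha\,\{|d\xi/db_\alpha|^2+\frac14c_\alpha^2|\xi|^2\}$.
Since $c_\alpha b_\alpha(t)=\alpha(x(t))$, we obtain for $t\leq t'$
\be
 D_\alpha(t,t')=\frac{2}{c_\alpha}\,
 \frac{\sinh\frac12\alpha(x(t))\;\sinh\frac12\alpha(\tau-x(t'))}
 {\sinh\frac12\alpha(\tau)}. \label{Dal}
\ee
For $c_\alpha=0$ this is replaced by (\ref{Da}) with $B=b_\alpha$.
For $t>t'$ we use $D(t,t')=D(t',t)^t$.

Now write $I=K^{(0)}+\frac12L_0(\xi,\xi)+I_{\rm int}$.
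The last term consists of $-2\int dt\,\ln(1-q)$ and the cubic and higher terms
of $\int dt\,\cF$, which are read off from (\ref{Xs}) at $s=1$.
The equation of motion is
\be
 \xi(t)=-\int_0^1dt'\,D(t,t')\frac{\delta I_{\rm int}}{\delta\xi(t')}.
\ee
Its right-hand side contains only terms of order $Q^2$ or $\xi^2$,
so each iteration fixes one more order in $Q^2$.
Every Taylor coefficient of $K$ is thus a finite sum of integrals of known
functions, and the series converges near $Q=0$ by (ii).
The first orders are
\be
 K=K^{(0)}+\int_0^1dt\,(2q+q^2)
 -\frac12\int_0^1dt\int_0^1dt'\,J(t)\cdot D(t,t')J(t')+\cO(Q^6), \label{K4}
\ee
where now
\be
 Q_t\equiv\rho'(e^{x(t)/2})Q,\qquad q=Q_t^\dagger Q_t,\qquad
 J(t)\cdot\xi\equiv2Q_t^\dagger\rho'(\xi)Q_t .
\ee

\section{Specific examples} \label{examples}
\subsection{Abelian moduli in a generic warped geometry}
Let all vector multiplets be abelian and $Z_2$-odd.
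Then $\tau=\pi\Re\,T$ and $\rho'(X)=-2\,{\rm diag}(d_a\cdot X)$ with
$d_a\equiv m_a-\frac32k$. Define
\be
 y_a(t)\equiv\int_0^tdt'\,e^{-2d_a\cdot x(t')},\qquad
 u_a\equiv\int_0^1dt\;y_a\,M^{-1}d_a .
\ee
The equation $-\der_t(M\dot\xi)=J$ gives
$M\dot\xi={\rm const.}+4\sum_ad_a|Q_a|^2y_a$,
with the constant fixed by $\int\dot\xi\,dt=0$.
Using $\int J\cdot\xi\,dt=\int M(\dot\xi,\dot\xi)\,dt$ in (\ref{K4}), we find
\begin{align}
 K&=K^{(0)}+2\sum_ay_a(1)|Q_a|^2+\sum_{a,b}C_{ab}|Q_a|^2|Q_b|^2+\cO(Q^6),
 \nonumber\\
 C_{ab}&=\int_0^1dt\left\{e^{-2(d_a+d_b)\cdot x}
 -8y_ay_b\,d_a\cdot M^{-1}d_b\right\}+8\,u_a\cdot B(1)^{-1}u_b. \label{Cab}
\end{align}
No relation among $k$, $d_a$ and $T$ is needed.

We check (\ref{Cab}) against two known cases.
For $\cN=(X^1)^2X^2$, (\ref{K0}) makes $e^{-3k_1x^1}$ and $e^{-6k_2x^2}$
linear in $t$.
With $x^1$ as the integration variable, $y_a(1)$ becomes the hypergeometric
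integral in Eqs.(3.19) and (3.20) of Ref.~\cite{SY}.

The second case is the alignment $k\propto p(\tau)$ of Ref.~\cite{AOSY}.
Put $Y(z)\equiv(1-e^{-2z})/2z$, $z\equiv k\cdot\tau$ and
$\delta_a\equiv d_a\cdot\tau$.
The solution is $x=s\tau$ with $dt=e^{-2zs}ds/Y(z)$, and
\be
 M^{-1}=\dot s^2\left(\tfrac13\tau\otimes\tau+\tfrac12\cP a^{-1}\right),\qquad
 \cP\equiv1-\tfrac13\tau\otimes p(\tau),\qquad a\equiv\tfrac12M(\tau).
\ee
The first term describes variations along $\tau$,
and reproduces the one-modulus result.
The second term contributes
\be
 -\frac{d_a\cdot\cP a^{-1}d_b}{Y(z)(z+\delta_a)(z+\delta_b)}
 \left\{Y(z+\delta_a+\delta_b)-\frac{Y(\delta_a)Y(\delta_b)}{Y(-z)}\right\}
\ee
to $C_{ab}$.
Multiplying by $e^{-K^{(0)}/3}=\cN^{1/3}(\tau)Y(z)$, we recover
the multi-moduli term in Eq.(3.4) of Ref.~\cite{AOSY}.

\subsection{Warped gauge-Higgs unification} \label{GHU}
Consider the Randall-Sundrum model with a bulk Yang-Mills multiplet,
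\be
 X=(X^0,X_{\rm s}),\qquad
 \cN=X^0\left\{(X^0)^2-|X_{\rm s}|^2\right\},\qquad k\cdot X=kX^0,
 \label{NGH}
\ee
with $k>0$ and $Q=0$.
Assumptions (A) and (C) hold on the cone $X^0>|X_{\rm s}|$.
Write $\tau=(\pi\Re\,T,\tau_{\rm s})$ and $r\equiv|\tau_{\rm s}|$.
The domain $\cD$ is $r<\pi\Re\,T$.

The component of $p$ along $X_{\rm s}$ is conserved,
so $X_{\rm s}$ stays parallel to $\tau_{\rm s}$.
For $r>0$, put $v\equiv|X_{\rm s}|/X^0$.
The conserved magnitude is $2v/\{X^0(1-v^2)\}\equiv2/l$. Hence
\be
 X^0=\frac{lv}{1-v^2},\qquad p_0=\frac{3-v^2}{lv},\qquad
 6kl\,dt=\left(1+\frac{3}{v^2}\right)dv,
\ee
where the last relation is $\dot p_0=-6k$.
Integrating $X^0$ and $vX^0$ over $t$ gives
\be
 6\pi k\,\Re\,T=\Big[3\ln v-2\ln(1-v^2)\Big]_{v_0}^{v_1},\qquad
 6kr=\Big[4\,{\rm artanh}\,v-v\Big]_{v_0}^{v_1}. \label{GH1}
\ee
By the main result, these equations have exactly one solution
$0<v_0<v_1<1$ for each $0<r<\pi\Re\,T$.
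The condition $\int dt=1$ fixes $6kl=[v-3/v]_{v_0}^{v_1}$, and (\ref{K0}) becomes
\be
 e^{-K/3}=\frac{(v_1-v_0)(3+v_0v_1)}{6k\,v_1(1-v_0^2)^{2/3}}. \label{GH2}
\ee

It remains to integrate out $V_\pi$.
Take $G_{\rm s}=SU(n+1)$ broken to $H=S(U(n)\times U(1))$, and
$|X_{\rm s}|^2=\beta\,\tr X_{\rm s}^2$.
The case $n=2$ is the minimal model of gauge-Higgs unification.
Let $U_{\rm s}$ be the $SL(n+1,\bC)$ part of $U$.
Its class in $H^{\bC}\backslash G_{\rm s}^{\bC}$ is specified by the rank-one
idempotent $\Pi\equiv U_{\rm s}^{-1}{\rm diag}(1,0,\cdots,0)U_{\rm s}$.
Such idempotents are classified up to unitary conjugation by $\tr\,\Pi^\dagger\Pi$.
We may therefore take $U_{\rm s}=e^{\vartheta\sigma_1/2}$,
with $\sigma_1$ acting on the first two components.
This has $\tr\,\Pi^\dagger\Pi=\cosh^2\vartheta$.
For $V_\pi=0$, the $SU(n+1)$ part of $p(1)$ is proportional to $\sigma_1$,
which is orthogonal to $\fh$.
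So $V_\pi=0$ is stationary, and by Sect.~\ref{even} it is the unique minimum.
Restoring $V_0$, we obtain
\be
 r=\sqrt{2\beta}\,\vartheta,\qquad
 \cosh^2\vartheta=\tr\left(\Pi^\dagger e^{-V_0}\Pi\,e^{V_0}\right). \label{GH3}
\ee
Eqs.(\ref{GH1})--(\ref{GH3}) give the K\"ahler potential to all orders in
the Higgs multiplets, including their back-reaction on the geometry.

If $\ln U_{\rm s}$ is off-diagonal with blocks $H_u$ and $H_d^t$, then
$\vartheta^2=|H_u+\bar H_d|^2$ at lowest order.
Expanding (\ref{GH1}) and (\ref{GH2}) for small $v$, we find
\be
 K=-3\ln\frac{1-e^{-2\pi k\Re\,T}}{2k}
 +\frac{2\beta k^2}{\sinh^2(\pi k\Re\,T)}|H_u+\bar H_d|^2+\cdots .
\ee
The first term is the known radion K\"ahler potential~\cite{LS}.
The second has the shift-symmetric form of Refs.~\cite{Choi,HMZ}.

\subsection{Exchange of $Z_2$-even multiplets} \label{exchange}
Take (\ref{NGH}) with $k=0$, and replace $X_{\rm s}$ by a single abelian
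component $X^1$ whose vector multiplet is $Z_2$-even.
Let $\rho'(X)=-2\,{\rm diag}(m_aX^0+g_aX^1)$.
At $Q=0$ the solution is $X=(\tau^0,0)$ with $\tau^0=\pi\Re\,T$,
and it satisfies the free-end condition $p_1(1)=0$.
We have $M_{11}=2/(\tau^0)^2$, so the propagator with a free end is
$D^{11}=\frac12(\tau^0)^2\min(t,t')$.
Its contribution to (\ref{K4}) is
\be
 \Delta K=-\int_0^1dt\left\{\sum_a\frac{g_a}{m_a}
 \left(e^{-2m_a\tau^0t}-e^{-2m_a\tau^0}\right)|Q_a|^2\right\}^2 . \label{dK}
\ee
This term is absent if the even multiplet is taken to be independent of $y$.
It is of the same order in $Q$ as the terms in (\ref{Cab}).

The sum in braces at $t=0$ is proportional to the leading 4D $D$-term.
A redefinition of $V_0$ changes $K$ only by terms that vanish with that $D$-term.
Now take two fields with opposite charges and different masses,
and give them nonzero $D$-flat values.
The sum then vanishes at $t=0$ but not identically, so $\Delta K<0$.
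Thus (\ref{dK}) cannot be removed by a redefinition of $V_0$.
It is the superspace counterpart of the contact interactions generated by
K.K. gauge bosons~\cite{DPQ}.

\section{Summary and comments} \label{summary}
We have shown that the 4D K\"ahler potential of 5D SUGRA on $S^1/Z_2$ is
the minimum of the convex functional (\ref{I}).
The bulk vector multiplets can be integrated out in at most one way,
and the result is free of ghosts.
For a complete vector scalar manifold, they can be integrated out for all
boundary data that admit an admissible path.
The propagators (\ref{Da}) and (\ref{Dal}) give the matter couplings to any order.
This removes the restrictions to abelian moduli, aligned gaugings and
monomial norm functions made in Refs.~\cite{AS,AOSY,SY}.

Without (C), the bounds of Appendix~\ref{bounds} still hold except for
the last step.
A solution can then be lost only if the 5D scalars reach a wall of $\cC$ on which
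$\cN\neq0$, such as a flop wall of a K\"ahler cone.
Such a wall is a limit of the 5D description itself.

Our results concern the tree-level, two-derivative K\"ahler potential that
follows from the action (\ref{L5}).
As in Ref.~\cite{AS}, the $Z_2$-odd gravitational superfields are omitted,
and the prescription for $\Phi_{\rm o}$ presupposes that the boundary
superpotentials do not give it a large background.
One must also check in each model that the retained modes are lighter than
the K.K. scale.
Boundary terms depend only on the end-point data, so they do not change the
bulk problem.
They are added to the 4D action before $V_\pi$ is eliminated.
Our statements on positivity and on $V_\pi$ refer to the bulk K\"ahler potential,
and do not cover arbitrary boundary K\"ahler terms.

\appendix

\section{Interpolation between two paths} \label{interp}
Let $\dot g=\frac12X_0g$ and $g_s\equiv e^{s\xi/2}g$,
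so that $h^{(s)}=g_s^\dagger g_s$.
The operator $A\equiv\frac12{\rm ad}\,\xi$ is diagonalizable with real eigenvalues.
The formula for the derivative of an exponential gives
\be
 \dot g_sg_s^{-1}=\frac{e^{sA}-1}{2A}\,\dot\xi+\frac12e^{sA}X_0 .
\ee
Hermitian conjugation replaces $A$ by $-A$. Hence
\be
 X_s=\cosh(sA)X_0+\frac{\sinh(sA)}{A}\,\dot\xi . \label{Xs}
\ee
Eliminating $\dot\xi$ in favor of $X_1$, we obtain
\be
 X_s=\frac{\sinh((1-s)A)}{\sinh A}X_0+\frac{\sinh(sA)}{\sinh A}X_1 .
\ee
For $0<s<1$ and real $a$, we use the Fourier integral (see Ref.~\cite{BP})
\be
 \frac{\sinh(sa)}{\sinh a}=\int_{-\infty}^\infty du\;\nu_s(u)\,e^{iua},\qquad
 \nu_s(u)\equiv\frac{\sin\pi s}{2(\cosh\pi u+\cos\pi s)}. \label{fourier}
\ee
The weight $\nu_s$ is positive, and $a\to0$ shows that its integral is $s$.
The operator $e^{iuA}$ is the rotation by $e^{iu\xi/2}\in G$. Therefore
\be
 X_s=\int_{-\infty}^\infty du\left\{\nu_{1-s}(u)\,e^{iuA}X_0
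 +\nu_s(u)\,e^{iuA}X_1\right\}
\ee
is the average used in Sect.~\ref{convex}.

For the second variation, (\ref{Xs}) gives
$X_s=X+s\dot\xi+\frac18s^2[\xi,[\xi,X]]+\cO(s^3)$ with $X=X_0$.
Differentiating $\cF(e^{iu\xi}Xe^{-iu\xi})=\cF(X)$ twice in $u$ gives
$\cF'(X)\cdot[\xi,[\xi,X]]=M(i[\xi,X],i[\xi,X])$. Thus
\be
 \left.\frac{d^2}{ds^2}\cF(X_s)\right|_{s=0}
 =M(\dot\xi,\dot\xi)+\frac14M\big(i[\xi,X],i[\xi,X]\big). \label{second}
\ee

Finally, write an admissible path as $h_0^{1/2}e^{\xi(t)}h_0^{1/2}$,
so that $\xi(0)=0$ and $\xi(1)=\tau$.
Eq.(\ref{Xs}) with $X_0=0$ gives $\dot\xi=(A/\sinh A)X_1$, where $X_1\in\cC$.
Dividing (\ref{fourier}) by $s$ and letting $s\to0$, we see that $A/\sinh A$ is
an average of rotations with the probability density $\pi/\{2(\cosh\pi u+1)\}$.
Hence $\dot\xi\in\cC$, and $\tau=\int_0^1\dot\xi\,dt\in\cC$.
A criterion of this kind for positive definite matrices appears in Ref.~\cite{MS}.

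\section{Uniform bounds on the solutions} \label{bounds}
We first derive two inequalities on the cone.
Let $\cN(X,X',X'')$ be the symmetric trilinear form with $\cN(X,X,X)=\cN(X)$. Then
\be
 p(X)\cdot X'=\frac{3\cN(X,X,X')}{\cN(X)},\qquad
 M(X)(X',X')=(p(X)\cdot X')^2-\frac{6\cN(X,X',X')}{\cN(X)}. \label{polar}
\ee
For $X,X'\in\cC$, the function $\cF(X+sX')$ is convex for $s\geq0$ and tends to
$-\infty$. Its derivative at $s=0$ is therefore negative.
So $p(X)\cdot X'>0$ and $\cN(X,X,X')>0$.

Averaging a point of $\cC$ over $G_{\rm s}$ gives an invariant $X_*\in\cC$.
Put $\ell\equiv p(X_*)$.
Eq.(\ref{polar}) at $X_*$ gives $(\ell\cdot X)^2\geq M(X_*)(X,X)$.
Eq.(\ref{polar}) at $X$, with $M(X)(X_*,X_*)>0$, gives a second inequality.
Thus there is $c>0$ such that for all $X\in\cC$
\be
 \ell\cdot X\geq c|X|,\qquad
 \cN(X)\,(p(X)\cdot X_*)^2\geq2\cN(X_*)\,\ell\cdot X. \label{cone}
\ee

Now fix data in $\cD$ and consider an admissible solution of (\ref{ode}).
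Below, ``bounded'' means uniformly in $t$ and $\lambda$.
\begin{enumerate}
\item The invariant form $\ell$ vanishes on the semisimple directions,
so $\int_0^1\ell\cdot X\,dt=\ell\cdot\tau$.
By (\ref{cone}), $\int_0^1|X|\,dt\leq\ell\cdot\tau/c$.
Hence $g(t)$ stays in a fixed compact set.
Also, there is a time $t_0$ at which $\ell\cdot X=\ell\cdot\tau$,
so that $|X(t_0)|$ is bounded.
\item From $\dot\cH=\mu\cdot X$, (\ref{Hconv}) and (\ref{ode}),
\be
 \ddot\cH=\gamma_{Z_t}\big(\rho(X)Z_t\big)+\lambda\,\mu\cdot M^{-1}\mu\geq0 .
\ee
So $\cH(h(t))\leq\max\{\cH(h_0),\cH(h_1)\}$, and $f$ is bounded away from zero.
Together with step 1, this shows that $\cH$ and $\mu$ are bounded.
\item The constant $\cF+\lambda\cH$ equals the minimum of the functional.
It is bounded above by the value of the functional on the geodesic.
It is bounded below because $X(t_0)$ and $\cH$ are bounded.
Hence $\cF(X(t))$ is bounded, and $\cN(X(t))$ lies between two positive constants.
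\item It follows that $p(t_0)=\cN'(X(t_0))/\cN(X(t_0))$ is bounded.
Since $\dot p=-\lambda\mu$, $p(t)$ is bounded.
The two inequalities (\ref{cone}) then bound $|X(t)|$.
\item Thus $X(t)$ stays in a fixed compact subset of the closure of $\cC$ on which
$\cN>0$. Under (C), this subset lies inside $\cC$.
\end{enumerate}
This is the compactness used in Sect.~\ref{exist}.

\end{document}
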